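# A multiplicity formula for arbitrary graded subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an inclusion $A\subseteq B$ of standard graded algebras, Xie expressed $e(B)-r\,e(A)$ as a sum of local multiplicities. We extend this formula to every graded subalgebra $A$, finitely generated or not. The usual local $j$-multiplicities have no limit in this setting. We define a truncated $j$-multiplicity that does, and obtain a convergent formula over a canonical countable set of primes. We also characterize these primes by an analogue of McAdam's theorem. The results hold in every characteristic.

## 1. Introduction

Let $k$ be an infinite field and $B$ a standard graded domain over $k$ of dimension $d=n+1\ge2$. Put $X=\operatorname{Proj}B$. Section 6 treats arbitrary standard graded $B$ over an Artinian local ring. The letter $q$ always denotes a nonzero prime in $X$.

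Let $A\ne k$ be **any** graded subalgebra of $B$. Put $S=\{m>0:A_m\ne0\}$ and $I_m=A_mB$. Limits in $m$ are taken along $S$. Let $K\subseteq k(X)$ be the field of quotients of forms of $A$ of equal degree, and set
$$s=1+\operatorname{trdeg}_kK,\qquad e(A)=\lim_m\frac{(s-1)!\,\dim_kA_m}{m^{s-1}},\qquad r=e(K[B_1]).$$
Here $K[B_1]\subseteq\operatorname{Frac}B$ is a standard graded $K$-algebra. If $s=d$, then $r=[k(X):K]$.

For $1\le i\le n$, choose successively general $x_1,\dots,x_{i-1}\in A_m$, and put $J_{i-1}=(x_1,\dots,x_{i-1}):I_m^\infty$. For a homogeneous ideal $\mathfrak c\supseteq I_m$, define
$$\Sigma_i(m,\mathfrak c)=\sum_{\mathfrak p}e\big(\mathfrak c;(B/J_{i-1})_{\mathfrak p}\big)\,e(B/\mathfrak p).$$
The sum runs over the minimal primes of $J_{i-1}+I_m$ of dimension $d-i$, and the unit ideal has multiplicity zero. The meaning of "general" may depend on $\mathfrak c$.

### Known results

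Suppose that $A=k[A_1]$. Xie's theorem [X, Theorems 4.1 and 4.9] states that
$$e(B)=r\,e(A)+\sum_{i=1}^{s-1}\Sigma_i(1,I_1).\tag{1}$$
(Xie's $j_1$-multiplicities are the multiplicities in $\Sigma_i(1,I_1)$, by [X, Lemma 2.2].) This extends a formula of Simis, Ulrich and Vasconcelos [SUV, 6.4] for finite base loci. It also completes Validashti's inequality [V], which for $s=d$ reads $e(B)\ge r\,e(A)+\sum_qj(I_1B_q)\,e(B/q)$. Cid-Ruiz, Polini and Ulrich [CPU] developed the underlying cycle formulas for any single ideal in a Noetherian local ring.

Without finite generation, the closest results I know are the following.

* The limit $e(A)$ exists, by Kaveh–Khovanskii [KK] and Cutkosky [C1]. Chang and Jow [CJ] express it through asymptotic moving intersection numbers. These results do not localize $e(B)-r\,e(A)$.
* Normalized Hilbert–Samuel multiplicities converge for graded families of ideals primary to the maximal ideal [C2].
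* Freitas and Jorge Pérez [FJ] study normalized multiplicity sequences of general graded families. They prove convergence for the component indexed by the height, for Noetherian filtrations, and for complex analytic families principalized by one modification. They also show that normalized $j$-multiplicities can have arbitrary lower and upper limits, which asymptotic orders of vanishing do not determine.

Example 7.2 shows that this failure also occurs for the ideals $I_m$. So one cannot pass to the limit in (1) prime by prime.

### The new result

Let $(R,\mathfrak m)=\mathcal O_{X,q}$, let $c=\operatorname{ht}q$, and let $\mathfrak a\ne0$ be an ideal of $R$. Let $E$ run over the prime divisors above $\mathfrak m$ on the normalized blow-up $Y$ of $\mathfrak a$. Write $d_E$ for the degree over $R/\mathfrak m$ of the line bundle $\mathfrak a\mathcal O_Y$ on $E$. The $j$-multiplicity of Achilles and Manaresi [AM] is $j(\mathfrak a)=\sum_E d_E\operatorname{ord}_E\mathfrak a$. We truncate it:
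$$j^t(\mathfrak a)=\sum_Ed_E\min\{\operatorname{ord}_E\mathfrak a,\ t\operatorname{ord}_E\mathfrak m\}.$$
Let $\mathfrak a_m\subseteq R$ be the stalk of the ideal sheaf of $I_m$, and define
$$j_q(A)=\lim_{N\to\infty}\ \lim_{m\to\infty}\frac{j^{Nm}(\mathfrak a_m)}{m^c}.\tag{2}$$
This depends only on $R$ and the family $\mathfrak a_\bullet$. It equals $j(\mathfrak a)$ if $\mathfrak a_m=\mathfrak a^m$. It equals $\lim e(\mathfrak a_m)/m^c$ if the $\mathfrak a_m$ are $\mathfrak m$-primary.

Let $\mathcal V$ be the set of prime divisors over $X$, identified with their valuations. Let $\mathcal V_q$ consist of those whose centre contains $q$, that is, those nonnegative on $R$. Put
$$Z(E)=\lim_m\frac{\operatorname{ord}_EI_m}{m},\qquad \widetilde{\mathfrak a}_l=\{f\in R:\operatorname{ord}_Ef\ge lZ(E)\text{ for all }E\in\mathcal V_q\}.$$
If $\mathfrak a_m=\mathfrak a^m$, then $\widetilde{\mathfrak a}_l$ is the integral closure of $\mathfrak a^l$.

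**Main Theorem.** *The limits in (2) exist and are finite. For $1\le i\le n$ there are unique numbers $\mu_i(q)\ge0$ such that, for every nonzero homogeneous ideal $\mathfrak w$,*
$$\sum_{q\supseteq\mathfrak w}\mu_i(q)=\lim_{N\to\infty}\lim_{m\to\infty}\frac{\Sigma_i(m,I_m+\mathfrak w^{Nm})}{m^i}.\tag{3}$$
*They depend on $A$ only through the function $Z$, and they have the following properties.*

**(a)** *$\mu_i(q)=0$ for $i<\operatorname{ht}q$, and $\mu_i(q)=j_q(A)\,e(B/q)$ for $i=\operatorname{ht}q$.*

**(b)** *$\sum_q\mu_i(q)=\lim_m\Sigma_i(m,I_m)/m^i$.*

**(c)** *The following conditions on $q$ are equivalent:*

* *(i) $j_q(A)>0$;*
* *(ii) $\mu_i(q)>0$ for some $i$;*
* *(iii) $\mathfrak m\in\operatorname{Ass}(R/\widetilde{\mathfrak a}_l)$ for some $l\ge1$.*

**(d)** *The set $\mathfrak Q$ of primes satisfying these conditions is countable, and*
$$\boxed{\,e(B)=r\,e(A)+\sum_{\substack{q\in\mathfrak Q\\ \operatorname{ht}q<s}}\Big(j_q(A)\,e(B/q)+\sum_{i=\operatorname{ht}q+1}^{s-1}\mu_i(q)\Big).}\tag{4}$$

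For $A=k[A_1]$, formula (4) is (1) with its terms grouped canonically (Section 6). As in Xie's formula, the additional terms $\mu_i(q)$ with $i>\operatorname{ht}q$ are computed on hypersurface sections, here by (3). The results of Validashti and of Simis–Ulrich–Vasconcelos extend at once.

**Corollary.** *For every $A$ as above,*
$$e(B)\ge r\,e(A)+\sum_{\operatorname{ht}q<s}j_q(A)\,e(B/q).$$
*Equality holds if $j_q(A)=0$ for all $q$ of height less than $s-1$.*

The main new points are the existence of the local terms and part (c). For powers of an ideal, (i)⇔(iii) is McAdam's theorem [Mc]. Stated with analytic spread, that theorem extends to rational divisorial filtrations [C3] but fails for general filtrations [CS]. Part (c) uses $j_q$ in place of analytic spread.

### Sources of the methods

Section 2 is a version of the intersection theory of b-divisors in [BFJ, DF]. Lemma 3.1 is the blow-up description of Stückrad–Vogel cycles [vG, CPU]. The truncation and the Hodge index argument are modelled on pluripotential theory [BJ]. The use of Siu's inequality follows [BFJ], and Lemma 4.1 is the standard construction of asymptotic multiplier and test ideals [La, Mu].

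Besides basic intersection theory, we use the following two results.

**(F)** Let $V_\bullet$ be a graded linear series of Iitaka dimension $\kappa\ge0$ on a projective variety over $k$. Along the $m$ with $V_m\neq0$, the limits
$$\lim \kappa!\dim V_m/m^\kappa\qquad\text{and}\qquad\lim e(k[V_m])/m^\kappa$$
exist and are equal. Here $k[V_m]$ has the standard grading. See [KK], and [C1] for arbitrary fields.

**(S)** For nef $\mathbb Q$-Cartier divisors $C,C'$ on an $n$-dimensional projective variety, $\operatorname{vol}(C-C')\ge C^n-nC^{n-1}C'$. This is Siu's inequality [La, Theorem 2.2.15]. The proof there works over any infinite field.

## 2. Limits of nef divisors

A *model* is a normal projective variety with a birational morphism to $X$. A $\mathbb Q$-Cartier divisor on a model defines a function on $\mathcal V$ by taking orders of its pullbacks. We call this a *Cartier function*, and call it *nef* if the divisor is nef. A nonzero homogeneous ideal or ideal sheaf $\mathfrak c$ gives the Cartier function $\langle\mathfrak c\rangle(E)=\operatorname{ord}_E\mathfrak c$. Fix a hyperplane section $H$ of $X$.

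The maximum $C''$ of two Cartier functions $C,C'$ is Cartier. Indeed, blow up the fractional ideal $\mathcal O(lC)+\mathcal O(lC')$ for sufficiently divisible $l$. Then $C''-C$ and $C''-C'$ become effective divisors with disjoint supports. No curve lies in both supports, so $C''$ is nef if $C$ and $C'$ are.

Call a sequence $(C_m)$ of nef Cartier functions *admissible* if there is an effective ample divisor $T$ on $X$ such that:

* $|C_m|\le T$ for all $m$;
* for each $l$ and each rational $\varepsilon>0$, we have $C_m\ge C_l-\varepsilon T$ for $m\gg0$.

Such a sequence converges pointwise to its supremum. Let $\mathcal N$ be the set of these limits, and let $\mathcal D=\mathcal N-\mathcal N$.

Admissible sequences are closed under sums, maxima and positive rational multiples. Also,
$$\max(C-D,\,C'-D')=\max(C+D',\,C'+D)-(D+D').$$
So $\mathcal D$ is a $\mathbb Q$-vector space that contains the Cartier functions and is closed under max and min. An *approximation* of $F\in\mathcal D$ is a difference of admissible sequences converging to $F$. Approximations are also closed under max and min.

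**Lemma 2.1.** *Intersection numbers extend to a symmetric $n$-linear form on $\mathcal D$. It can be computed by approximating any of the factors and passing to the limit. Moreover:*

*(I1) If $F\in\mathcal D$ and $C_2,\dots,C_n$ are $\mathbb Q$-Cartier divisors on a model $Y$, then*
$$F\,C_2\cdots C_n=\sum_{E\subset Y}F(E)\,(E\cdot C_2\cdots C_n).$$

*(I2) If $F\ge0$ or $F\in\mathcal N$, and $\Theta_2,\dots,\Theta_n\in\mathcal N$, then $F\,\Theta_2\cdots\Theta_n\ge0$.*

*(I3) If $F\in\mathcal D$, if $L,Q\in\mathcal N$, and if $\Omega$ is a product of $n-2$ elements of $\mathcal N$, then*
$$(FL\Omega)^2\ge(F^2\Omega)(L^2\Omega),\qquad QL^{n-1}\ge(Q^n)^{1/n}(L^n)^{1-1/n}.$$

*Proof.* Take $n$ admissible sequences with a common $T$, and let $f(m_1,\dots,m_n)$ be the intersection number of their terms. Products of nef Cartier functions are monotone in each factor, so $0\le f\le T^n$. For fixed $\underline l$, and all $m_j$ large, monotonicity also gives
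$$f(\underline l)\le f(\underline m)+\big((1+\varepsilon)^n-1\big)T^n.$$
Thus $f$ converges as $\min m_j\to\infty$.

For Cartier $F$, (I1) is the projection formula. If $|F|\le T$, only the finitely many $E\subset Y$ with $T(E)>0$ contribute. Hence, when $m_2,\dots,m_n$ are fixed, $\lim_{m_1}f$ exists and depends only on the pointwise limit of the first sequence. By symmetry, $\lim f$ depends only on the $n$ limit functions. It is additive in each, so it extends to $\mathcal D$.

Properties (I1) and (I2) pass to the limit. So do the inequalities in (I3), which for Cartier functions are the Hodge index and Khovanskii–Teissier inequalities [La, §1.6]. They hold over $k$ by the base change described next. ∎

**Base change.** By [dJ], some reduced irreducible component of $X_{\bar k}$ has a smooth projective alteration $X'$. Let $\sigma:X'\to X$ be the resulting closed map.

The extension $\bar k(X')/k(X)$ is algebraic. Therefore every divisorial valuation $\operatorname{ord}_{E'}$ restricts to $a\operatorname{ord}_E$ for some $E\in\mathcal V$ and $a\geq1$. Set $(\sigma^*F)(E')=aF(E)$. This operation preserves inequalities, maxima, nef Cartier functions and admissibility.

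The components of $X_{\bar k}$ are conjugate, and their number and multiplicity depend only on $k(X)$. So $\sigma^*$ multiplies all intersection numbers by one positive constant.

**Lemma 2.2 (locality).** *Let $c=\operatorname{ht}q$, and let $F,G_2,\dots,G_c\in\mathcal D$ with $|F|\le N\langle q\rangle$ for some $N$. If one of these functions vanishes on $\mathcal V_q$, then $F\,G_2\cdots G_c\,H^{n-c}=0$.*

*Proof.* Approximate all the other factors. If $F$ is among them, truncate its approximations so that $|F_m|\le N\langle q\rangle$. Apply (I1) to the factor that vanishes on $\mathcal V_q$.

If that factor is $F$, every $E$ with $F(E)\ne0$ has centre properly contained in $V(q)$. Otherwise, only divisors $E\notin\mathcal V_q$ occur, and the class $F_m\cdot E$ is supported over the intersection of $V(q)$ with the centre of $E$.

In both cases we intersect $H^{n-c}$ with a class supported over a set of dimension less than $n-c$. The result is zero. ∎

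## 3. Construction of the local terms

Put $Z_m=\langle I_m\rangle/m$ and $P_m=H-Z_m$. On the blow-up of $I_m$, the space $A_m$ generates $\mathcal O(mP_m)$, so $P_m$ is nef. Also,
$$(m+l)Z_{m+l}\le mZ_m+lZ_l.$$
The semigroup $S$ is finitely generated, so $0\le Z_m\le T$ for one effective ample $T$. For fixed $l\in S$, every $m\in S$ has the form $al+b$ with $a\geq0$ and $b$ in a finite subset of $S$. Thus $Z_m\le Z_l+(b/m)T$.

It follows that $(P_m)$ is admissible, that $Z=\inf_mZ_m$, and that
$$P:=H-Z\in\mathcal N.$$

**Lemma 3.1.** *Let $\pi:Y\to X$ be a model on which $I_m$ and $\mathfrak c\supseteq I_m$ are invertible, and let $W\subseteq X$ be closed. For general $x_j$, the terms of $\Sigma_i(m,\mathfrak c)$ with $\mathfrak p\in W$ add up to*
$$\sum_{E\subset Y,\ \pi(E)\subseteq W}\operatorname{ord}_E(\mathfrak c)\,\big(E\cdot(mP_m)^{i-1}H^{n-i}\big).$$
*In particular, $\Sigma_i(m,\mathfrak c)=\langle\mathfrak c\rangle(mP_m)^{i-1}H^{n-i}$.*

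*Proof.* The $x_j$ define general members $\Delta_j$ of a base point free system on $Y$. They form a regular sequence and meet any finite list of prescribed subvarieties properly.

Thus $\Gamma'=\Delta_1\cap\dots\cap\Delta_{i-1}$ has no component over $V(I_m)$, and none over the locus where $\pi$ is not an isomorphism. It maps onto $\operatorname{Proj}(B/J_{i-1})$, isomorphically over the generic points. Birational invariance of multiplicities and commutativity of intersections [Fu, §§4.2–4.3 and Theorem 2.4] give the equality of cycles
$$\sum_{\mathfrak p}e\big(\mathfrak c;(B/J_{i-1})_{\mathfrak p}\big)[V(\mathfrak p)]
=\pi_*\big(\langle\mathfrak c\rangle\cdot[\Gamma']\big)
=\sum_E\operatorname{ord}_E(\mathfrak c)\,\pi_*\big(\Delta_1\cdots\Delta_{i-1}\cdot[E]\big).$$
By generality, no component of $E\cap\Gamma'$ lies over $W$ unless $E$ does. Now take the degree of the part supported in $W$. ∎

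### Existence and uniqueness of the $\mu_i(q)$

For a nonzero homogeneous ideal $\mathfrak w$, put $D_N(\mathfrak w)=\min(Z,N\langle\mathfrak w\rangle)$. By Lemmas 3.1 and 2.1, as $m\to\infty$,
$$\frac{\Sigma_i(m,I_m+\mathfrak w^{Nm})}{m^i}=\min(Z_m,N\langle\mathfrak w\rangle)\,P_m^{i-1}H^{n-i}\ \longrightarrow\ D_N(\mathfrak w)\,P^{i-1}H^{n-i}.\tag{5}$$
By (I2), the right side increases with $N$ and is at most
$$v_i:=ZP^{i-1}H^{n-i}.$$
Call its limit $M_i(W)$, where $W=V(\mathfrak w)$.

If $V(\mathfrak w)\subseteq V(\mathfrak w')$, then $\langle\mathfrak w\rangle\le a\langle\mathfrak w'\rangle$ for some $a$. So $M_i$ is a well-defined monotone function on proper closed subsets of $X$, and $M_i(\emptyset)=0$.

Write $D_N=D_N(\mathfrak w)$ and $D_N'=D_N(\mathfrak w')$. Then
$$D_N(\mathfrak w+\mathfrak w')=\min(D_N,D'_N),\qquad \max(D_N,D_N')\le D_N(\mathfrak w\mathfrak w')\le\max(D_{2N},D'_{2N}).$$
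Since the maximum and minimum of two functions add up to their sum, we get
$$M_i(W\cup W')+M_i(W\cap W')=M_i(W)+M_i(W').\tag{6}$$

Define
$$\mu_i(q)=M_i(V(q))-\sup_{W'\subsetneq V(q)}M_i(W'),$$
where $W'$ runs over closed sets. We claim that $M_i(W)=\sum_{q\in W}\mu_i(q)$, and argue by Noetherian induction.

For reducible $W$, use (6). For $W=V(q)$, every finite subset of $W\setminus\{q\}$ lies in a proper closed subset of $W$. By induction, the supremum above therefore equals $\sum_{q'\supsetneq q}\mu_i(q')$. This proves the claim, and hence (3).

Uniqueness follows from (3) by induction on $\dim V(q)$. The construction uses only $Z$.

### Proof of (a), and existence of (2)

Apply (I1) to the middle term of (5), on the normalized blow-up of $I_m$. A divisor $E$ contributes only if its centre lies in $W$ and has dimension at least $n-i$. So
$$M_i(W)=0\quad\text{if }\operatorname{codim}W>i.\tag{7}$$

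Now take $\mathfrak w=q$ and $i=c=\operatorname{ht}q$. Only divisors with centre $V(q)$ contribute. For these, the projection formula gives $E\cdot(mP_m)^{c-1}H^{n-c}=d_E\,e(B/q)$. So the middle term of (5) equals
$$m^{-c}\,j^{Nm}(\mathfrak a_m)\,e(B/q).$$
The limits in (2) therefore exist, and by (7) we have $j_q(A)\,e(B/q)=M_c(V(q))=\mu_c(q)$.

### Proof of (b)

For $l\in S$ we have $Z\le\langle I_l\rangle$, so $M_i(V(I_l))=v_i$. Since $M_i\le v_i$ always, $\sum_q\mu_i(q)=v_i$. By Lemma 3.1, $v_i=\lim_m\Sigma_i(m,I_m)/m^i$.

### Proof of (d), assuming (c)

Since $Z=H-P$, the sum of the $v_i$ telescopes:
$$e(B)=H^n=P^{t}H^{n-t}+\sum_{i=1}^{t}\sum_q\mu_i(q)\qquad(0\le t\le n).\tag{8}$$

The field $K$ is finitely generated, so it is generated by quotients of elements of some $A_l$. For large $m\in S$ we have $0\neq A_lA_{m-l}\subseteq A_m$. Hence $K$ is the function field of $\operatorname{Proj}k[A_m]$.

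The graph of $X\dashrightarrow\operatorname{Proj}k[A_m]$ then has generic fibre $\operatorname{Proj}K[B_1]$, of degree $r$. By the projection formula,
$$(mP_m)^{s-1}H^{n-s+1}=r\,e(k[A_m]),$$
and $P_m^tH^{n-t}=0$ for $t\ge s$. By (F),
$$P^{s-1}H^{n-s+1}=r\,e(A),\qquad P^tH^{n-t}=0\quad(s\le t\le n).\tag{9}$$

Formula (4) follows from (8), (9), (a) and (c). The set $\mathfrak Q$ is countable because $\sum_{i,q}\mu_i(q)$ is finite.

It remains to prove (c). From now on put
$$L=H+P=2H-Z,\qquad L_m=H+P_m.$$
Then $L_m\le L$ and $L^n\ge L_m^n\ge H^n>0$.

## 4. Approximation from above

Since $L$ need not be Cartier, an inequality with $L$ on $\mathcal V_q$ does not automatically extend to a neighbourhood of $q$. We show that it extends up to an error with small intersection number.

We work on the smooth variety $X'$ of Section 2 and omit $\sigma^*$ from the notation. Let $\mathfrak b_m$ be the ideal sheaf on $X'$ generated by $I_m$.

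**Lemma 4.1.** *There are nonzero ideal sheaves $\mathfrak j_t$ on $X'$ for $t\in S$, an effective divisor $G_0$, and constants $\alpha_E$ independent of $t$, such that:*

1. *$\langle\mathfrak j_t\rangle\le tZ$;*
2. *$tH+G_0-\langle\mathfrak j_t\rangle$ is nef;*
3. *$\operatorname{ord}_E\mathfrak j_t\ge tZ(E)-\alpha_E$ for every prime divisor $E$ over $X'$.*

*Proof.* Let $\Theta$ be very ample on $X'$, and let $\omega=\mathcal O(K_{X'})$. Choose an effective $G_0$ with $G_0-K_{X'}-(n+1)\Theta$ ample. For property 2, it suffices that $\mathfrak j_t\otimes\omega(tH+(n+1)\Theta)$ be globally generated.

*Characteristic zero.* Take the asymptotic multiplier ideal $\mathfrak j_t=\mathcal J(\mathfrak b_{t\rho}^{1/\rho})$, with $\rho$ sufficiently divisible. Subadditivity gives $\mathfrak b_{ta}\subseteq\mathfrak j_t^a$ for all $a\geq1$, which implies property 1. Nadel vanishing and Castelnuovo–Mumford regularity give the global generation. Property 3 follows from the definition of multiplier ideals, with $\alpha_E$ the log discrepancy of $E$. See [La, §§9.4, 11.1, 11.2].

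*Characteristic $p$.* For a power $\rho$ of $p$, let $\Phi_\rho:\mathrm{Fr}_{\rho*}\omega\to\omega$ be the trace of the $\rho$-th power Frobenius. Define $\mathfrak d_\rho$ by
$$\Phi_\rho\big(\mathrm{Fr}_{\rho*}(\mathfrak b_{t\rho}\,\omega)\big)=\mathfrak d_\rho\,\omega.$$
It is the smallest ideal with $\mathfrak b_{t\rho}\subseteq\mathfrak d_\rho^{[\rho]}$; see [BMS, Mu]. Since $\mathfrak b_{t\rho}^{[p]}\subseteq\mathfrak b_{t\rho p}$ and Frobenius is faithfully flat, $\mathfrak d_\rho\subseteq\mathfrak d_{\rho p}$. Let $\mathfrak j_t$ be the stable value of this chain. Then $\mathfrak b_{t\rho}\subseteq\mathfrak j_t^\rho$ for all $\rho$, which gives property 1.

The sheaf $\mathfrak b_{t\rho}(t\rho H)$ is globally generated. So for large $\rho$, the sheaf $\mathfrak j_t\otimes\omega(tH)$ is a quotient of a direct sum of copies of $\mathrm{Fr}_{\rho*}\omega$. By Serre vanishing, $(\mathrm{Fr}_{\rho*}\omega)((n+1)\Theta)$ is $0$-regular for large $\rho$, and hence globally generated. This gives property 2.

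On rational forms, $\Phi_\rho$ is independent of the model and satisfies $\Phi_\rho(g^\rho\xi)=g\,\Phi_\rho(\xi)$. It preserves regularity at the generic point of $E$. Let $\xi$ generate $\omega$ at the generic point of the centre of $E$. Then
$$\operatorname{ord}_E\Phi_\rho(f\xi)\ge\lfloor\operatorname{ord}_E(f)/\rho\rfloor.$$
Since $Z_{t\rho}\ge Z$, property 3 holds with $\alpha_E=1+\operatorname{ord}_E\xi$. ∎

**Lemma 4.2.** *Let $Q$ be a Cartier function over $X$ with $Q\le L$ on $\mathcal V_q$. For every $\eta>0$ there is a form $u\in B\setminus q$ such that*
$$\max(Q-L-\langle u\rangle,\,0)\cdot L^{n-1}<\eta.$$

*Proof.* On $X'$ put $U_t=2H+(G_0-\langle\mathfrak j_t\rangle)/t$. By Lemma 4.1, $U_t$ is a nef Cartier function, $U_t\ge L$, and $U_t\to L$ pointwise. The functions $|U_t|$ are bounded by a fixed divisor. So for fixed $m$, (I1) gives
$$U_tL_m^{n-1}\longrightarrow L\,L_m^{n-1}\le L^n.$$
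By (I3), $\limsup_tU_t^n\le(L^n)^n/(L_m^n)^{n-1}$. Letting $m\to\infty$ gives $\limsup_tU_t^n\le L^n$. Since $L^n\le U_tL^{n-1}\le U_t^n$ by (I2), we conclude that
$$(U_t-L)L^{n-1}\longrightarrow0.\tag{10}$$

Fix $t$, and represent $U_t-Q$ by a divisor on a model of $X'$. Its coefficient is nonnegative along every prime divisor whose image in $X$ contains $q$. Thus its finitely many negative components have closed images that avoid $q$.

Choose a form $u\notin q$ vanishing to high order on these images. Then $U_t-Q+\langle u\rangle$ is effective, so
$$\max(Q-L-\langle u\rangle,\,0)\le U_t-L.$$
Take $t$ large and apply (10) and (I2). ∎

## 5. Proof of (c)

The implication (i)⇒(ii) follows from (a).

### (iii)⇒(i)

Choose $f\in R\setminus\widetilde{\mathfrak a}_l$ with $\mathfrak mf\subseteq\widetilde{\mathfrak a}_l$. Put
$$G=\max(Z-\tfrac1l\operatorname{div}f,\ 0),\qquad F=\min(G,\,Z,\,\langle q\rangle).$$
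Principal divisors are numerically trivial, so
$$L+G=\max(2H-\tfrac1l\operatorname{div}f,\ L)\in\mathcal N.$$

On $\mathcal V_q$ we have $G\le Z$ because $f\in R$, and $G\le\langle q\rangle$ because $\mathfrak mf\subseteq\widetilde{\mathfrak a}_l$. Thus $F=G$ on $\mathcal V_q$. Since $f\notin\widetilde{\mathfrak a}_l$, some $E_0\in\mathcal V_q$ has $F(E_0)>0$. Its centre is $V(q)$. Choose a model containing $E_0$ and an ample divisor $\Theta$ on it.

Suppose that $j_q(A)=0$, and let $c=\operatorname{ht}q$. By (a), $M_i(V(q))=0$ for $i\le c$. Since $0\le F\le D_1(q)$, expanding $L=H+P$ gives $FL^{c-1}H^{n-c}=0$. We show by induction on $a$ that
$$F\,\Theta^aL^{c-1-a}H^{n-c}=0\qquad(0\le a\le c-1).\tag{11}$$

Assume (11) for some $a\le c-2$, and put $\Omega=\Theta^aL^{c-2-a}H^{n-c}$. Then $FL\Omega=0$ and $L^2\Omega\ge\Theta^aH^{n-a}>0$. Lemma 2.2, applied with the factor $G-F$, and (I2) give
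$$F^2\Omega=FG\Omega=F(L+G)\Omega\ge0.$$
By (I3), the symmetric form
$$b(F_1,F_2)=(F_1L\Omega)(F_2L\Omega)-(F_1F_2\Omega)(L^2\Omega)$$
is positive semidefinite on $\mathcal D$. We have shown that $b(F,F)\le0$. Hence $b(F,\Theta)=0$, which says that $F\Theta\Omega=0$. This proves (11).

On the other hand, (I1) gives
$$F\,\Theta^{c-1}H^{n-c}\ge F(E_0)\,(E_0\cdot\Theta^{c-1}H^{n-c})>0,$$
because the centre of $E_0$ has dimension $n-c$. This contradicts (11).

### (ii)⇒(iii)

Suppose that (iii) fails. Put
$$M(W)=\sum_{i=1}^n\binom{n-1}{i-1}M_i(W)=\lim_ND_N(\mathfrak w)L^{n-1},\qquad \beta=\sup_{W'\subsetneq V(q)}M(W').$$
Then $M(V(q))-\beta=\sum_i\binom{n-1}{i-1}\mu_i(q)$. So it suffices to fix $N$, put $D=D_N(q)$, and prove that $DL^{n-1}\le\beta$.

*Step 1. If $g\in k(X)^*$ satisfies $\operatorname{div}g\ge l(Z-D)$ on $\mathcal V_q$, then $\operatorname{div}g\ge lZ$ on $\mathcal V_q$.*

Since $Z-D\ge0$, the function $g$ is integral over $R$. Let $h\neq0$ lie in the conductor of the normalization of $R$. For $a\ge1$ we have $hg^a\in R$ and $\mathfrak m^{lNa}hg^a\subseteq\widetilde{\mathfrak a}_{la}$. As (iii) fails, $hg^a\in\widetilde{\mathfrak a}_{la}$. Divide the resulting inequalities by $a$ and let $a\to\infty$.

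*Step 2. For small rational $\varepsilon>0$, there is a nef Cartier function $Q$ with*
$$Q\le L+\varepsilon D,\qquad Q\le L\ \text{ on }\mathcal V_q,\qquad Q^n\ge L^n+n\varepsilon\,DL^{n-1}-O(\varepsilon^2).$$

Put $D^{(m)}=\min(Z_m,N\langle q\rangle)$ and $C_m=L_m+\varepsilon D^{(m)}$. For $\varepsilon<1$, the function $z\mapsto-z+\varepsilon\min(z,w)$ is decreasing. Since $Z_m\ge Z$, we get $C_m\le L+\varepsilon D$.

Choose $a\ge1$ such that $aH-N\langle q\rangle$ is nef. Then
$$aH-D^{(m)}=\max(aH-Z_m,\ aH-N\langle q\rangle)$$
is nef. By (S),
$$\operatorname{vol}(C_m)\ge(L_m+\varepsilon aH)^n-n\varepsilon\,(L_m+\varepsilon aH)^{n-1}(aH-D^{(m)}).$$
As $m\to\infty$, the right side tends to a polynomial in $\varepsilon$ of the form $L^n+n\varepsilon\,DL^{n-1}+O(\varepsilon^2)$. Choose $m$ so that it is within $\varepsilon^2$ of this limit. For small $\varepsilon$, the divisor $C_m$ is then big.

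For large and divisible $l$, let $\{g_j\}\subset k(X)$ be a basis of $H^0(lC_m)$, and put
$$Q=\tfrac1l\max_j(-\operatorname{div}g_j).$$
Then $lQ$ is the free part of $|lC_m|$. So $Q$ is nef, $Q\le C_m$, and $(lQ)^n$ is at least the degree of the image of the associated map. By (F), we can choose $l$ with $Q^n\ge\operatorname{vol}(C_m)-\varepsilon^2$.

Finally, let $h_0$ be a local equation of $H$ at $q$. On $\mathcal V_q$ we have
$$\operatorname{div}(g_jh_0^{2l})\ge l(Z-\varepsilon D)\ge l(Z-D).$$
Step 1 improves the lower bound to $lZ$. This says that $Q\le L$ on $\mathcal V_q$.

*Step 3. Conclusion.*

Given $\eta>0$, take $u$ as in Lemma 4.2. Since $Q-L\le\varepsilon D$,
$$Q-L\le\min(\varepsilon D,\langle u\rangle)+\max(Q-L-\langle u\rangle,\,0).$$
The first term on the right is at most $\varepsilon D_{N'}(q+uB)$ for $N'\ge\max(N,1/\varepsilon)$. Since $V(q+uB)\subsetneq V(q)$, we obtain $(Q-L)L^{n-1}\le\varepsilon\beta+\eta$. As $\eta$ is arbitrary,
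$$(Q-L)L^{n-1}\le\varepsilon\beta.$$
By (I3) and Step 2,
$$QL^{n-1}\ge(Q^n)^{1/n}(L^n)^{1-1/n}\ge L^n+\varepsilon\,DL^{n-1}-O(\varepsilon^2).$$
Therefore $DL^{n-1}\le\beta+O(\varepsilon)$. Letting $\varepsilon\to0$ completes the proof of the Main Theorem. ∎

## 6. Comparison and extensions

**The standard graded case.** If $A=k[A_1]$, then $Z=Z_1$ and $P=P_1$ are divisors on the normalized blow-up $\pi:Y\to X$ of $I_1$. By (I1),
$$M_i(W)=\sum_{\pi(E)\subseteq W}\operatorname{ord}_E(I_1)\,(E\cdot P^{i-1}H^{n-i}).$$
By Lemma 3.1, this is the part of $\Sigma_i(1,I_1)$ supported in $W$. So (4) is (1), with terms grouped by the centres of the divisors $E$.

Moreover $j_q(A)=j(I_1B_q)$, so $\mathfrak Q$ is the set of primes containing $I_1$ at which $I_1$ has maximal analytic spread. For $s=d$, this recovers [X, Corollary 4.2].

**Arbitrary $B$.** Let $B$ be standard graded of dimension $d\ge2$ over an Artinian local ring with infinite residue field $k$. Let $A$ be any graded subalgebra with $A_0=B_0$.

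For each $d$-dimensional prime $\mathfrak p$ of $B$, let $\lambda_{\mathfrak p}$ be the length of $B_{\mathfrak p}$, and let $A^{\mathfrak p}$ be the image of $A$ in $B/\mathfrak p$. Write $s_{\mathfrak p}$, $r_{\mathfrak p}$ and $\mu_i^{\mathfrak p}$ for the invariants of $A^{\mathfrak p}\subseteq B/\mathfrak p$, with $s_{\mathfrak p}=0$ if $A^{\mathfrak p}=k$. Extend each $\mu_i^{\mathfrak p}$ by zero to $\operatorname{Proj}B$, and put $\mu_i=\sum_{s_{\mathfrak p}>0}\lambda_{\mathfrak p}\mu_i^{\mathfrak p}$.

Let $s$ be any integer with $\max(1,\max_{\mathfrak p}s_{\mathfrak p})\le s\le d$. The associativity formula, together with (8) and (9), gives
$$e(B)=\sum_{s_{\mathfrak p}=s}\lambda_{\mathfrak p}\,r_{\mathfrak p}\,e(A^{\mathfrak p})+\sum_{s_{\mathfrak p}=0}\lambda_{\mathfrak p}\,e(B/\mathfrak p)+\sum_{i=1}^{s-1}\sum_q\mu_i(q).\tag{12}$$

Suppose that $A$ is standard graded and $s=\dim A$. The second sum is then Xie's $\mathfrak Q_0$-term. The third is Xie's sum of $j_1$-terms, because the Stückrad–Vogel algorithm is linear in the cycle of $B$. Under Xie's reducedness and constant-rank hypotheses, (12) is therefore the formula of [X, Theorems 4.1 and 4.9], with the first sum equal to $r\,e(A)$.

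**Multiplicity sequences.** Let $B$ again be a domain. Let $c_i(I_m)$ be the multiplicity sequence of $I_m$ at the homogeneous maximal ideal, indexed by codimension. By [CPU, Theorem C(ii)], $c_i(I_m)=\Sigma_i(m,I_m)$ for $1\le i\le n$, and $c_d(I_m)=m\,(mP_m)^n$. Hence all the limits $\lim_m c_i(I_m)/m^i$ studied in [FJ] exist for these families. No finite generation or common principalization is needed.

## 7. Examples

Let $B=k[x,y,z]$. Choose pairwise non-proportional linear forms $\ell_1,\ell_2,\ldots$ in $y,z$, and put $q_j=(x,\ell_j)$. Write $w_+=\max(w,0)$.

**Example 7.1: the set $\mathfrak Q$ can be infinite.** Choose positive rationals $t_j$ with $\tau=\sum t_j<1$, and let
$$A_m=B_m\cap\bigcap_jq_j^{\lceil mt_j\rceil}.$$
A form $\sum_ax^af_a(y,z)$ of degree $m$ lies in $A_m$ exactly when $\ell_j^{\lceil mt_j-a\rceil_+}$ divides $f_a$ for all $a$ and $j$.

For $a\ge\varepsilon m$, at most $1/\varepsilon$ indices $j$ impose a condition. Also $w+\sum_j(t_j-w)_+\le\max(w,\tau)$ for $w\geq0$. Counting dimensions gives
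$$e(A)=2\int_0^1\Big(1-w-\sum_j(t_j-w)_+\Big)\,dw=1-\sum_jt_j^2.$$
All forms of degree $m$ divisible by $x^{\lceil m\tau\rceil}$ lie in $A_m$, so $s=3$ and $r=1$.

For small $\varepsilon$ and large $m$, the ideal $I_m$ contains, locally at $q_j$, both $x^{\lceil mt_j\rceil}$ and $x^{\lceil\varepsilon m\rceil}\ell_j^{\lceil mt_j\rceil}$. Hence $Z=t_j\langle q_j\rangle$ on $\mathcal V_{q_j}$. By Lemma 2.2,
$$j_{q_j}(A)=t_j\langle q_j\rangle\cdot(H-t_j\langle q_j\rangle)=t_j^2.$$
These terms exhaust (4), so $\mathfrak Q=\{q_1,q_2,\dots\}$. Equality holds in the Corollary, although every $A_m$ vanishes on the whole line $x=0$.

**Example 7.2: truncation is necessary.** Let $\phi:\mathbb Z_{>0}\to\mathbb Z_{>0}$ take each value infinitely often. Put $a_m=\lceil m/2\rceil+1$ and $b_m=m-a_m$. Set $A_1=A_2=A_3=0$ and
$$A_m=x^{a_m}\big(xB_{b_m-1}+k\,\ell_{\phi(m)}^{\,b_m}\big)\qquad(m\ge4).$$
This defines a subalgebra because $a_m+a_l\ge a_{m+l}+1$.

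The ideal sheaf of $I_m$ is $x^{a_m}(x,\ell_{\phi(m)}^{b_m})$. Its $j$-multiplicity is $(a_m+1)b_m$ at $q_{\phi(m)}$, and zero at every other closed point. So for every $j$,
$$\liminf_m\frac{j(I_mB_{q_j})}{m^2}=0,\qquad\limsup_m\frac{j(I_mB_{q_j})}{m^2}=\frac14.$$
The untruncated local terms have no limits, and the sum of their upper limits is infinite.

In contrast, $Z=\frac12\langle x\rangle$. Thus $\mathfrak Q=\{(x)\}$, with $j_{(x)}(A)=\frac12$ and $\mu_2((x))=\frac14$. Since $r=1$ and $e(A)=\frac14$, formula (4) reads $1=\frac14+\frac12+\frac14$.
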